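\documentclass[journal,12pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,booktabs,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Xc}{\mathcal X}
\newcommand{\syn}{\mathsf{syn}}

\begin{document}
\title{Correcting Segmented Edits at the Varshamov--Tenengolts Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A segmented edit channel makes at most one edit in each length-$b$ segment of its input and does not reveal the segment boundaries. Known binary codes for such channels spend $\log_2 b$ bits per segment on correcting the edit, and between $1.4$ and $7$ further bits on synchronization. We show that for deletions, and for insertions, the second cost vanishes as $b$ grows: the optimal binary rate is $1-(\log_2 b)/b+O(b^{-2}\log b)$, uniformly in the number of segments, and it is attained with linear-time decoding. If every segment must use the same codebook, synchronization costs exactly $1+o(1)$ bits. When both kinds of edit can occur and the number of segments is large, the asymptotic cost for unrestricted codes lies between $\log_2(3/2)$ and $1$ bit. The bounds and constructions for unrestricted codes are given for every finite alphabet.
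\end{abstract}

\section{Introduction}

We study zero-error codes for the segmented channels of Liu and Mitzenmacher \cite{LM}. The input consists of $k$ segments of $b$ symbols from an alphabet of size $q$. Each segment suffers at most one edit, and the receiver sees only the concatenation of the edited segments. As in the work of Abroshan, Venkataramanan and Guill\'en i F\`abregas \cite{AVG}, there are three models. The edits are deletions in the \emph{segmented deletion channel}, insertions in the \emph{segmented insertion channel}, and of either kind in the \emph{segmented insertion-deletion channel}.

With visible boundaries, one could protect each segment by a Varshamov--Tenengolts (VT) code. An example shows what goes wrong without them. The words $0110$ and $1001$ lie in the same VT code, yet deleting the underlined bits from
\begin{equation}
011\underline{0}\ \ \underline{1}001\ \ 0110
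\qquad\text{or from}\qquad
0110\ \ 0\underline{1}10\ \ \underline{0}110
\label{eq:example}
\end{equation}
gives the same output $0110010110$. The question is how much rate must be given up to exclude such events.

All logarithms written $\log$ are to base $2$. A code with $M$ codewords has rate $R=(\log M)/(kb)$ and \emph{redundancy per segment} $\rho=b(\log q-R)$. Let $\rho^*$ be the least redundancy of a zero-error code. For the binary deletion channel and the binary insertion channel, we prove that
\begin{equation}
\log(b-1)\ \le\ \rho^*\ \le\ \log b+O\Big(\frac{\log b}{b}\Big)\qquad\text{for all }k.
\label{eq:main}
\end{equation}
Hidden boundaries therefore cost asymptotically nothing. For the binary insertion-deletion channel they do have a cost:
\begin{equation}
\log b+\log\frac32-\frac{\log(k+1)}{k}-o(1)\ \le\ \rho^*\ \le\ \log b+1+o(1).
\label{eq:main2}
\end{equation}
The codes behind \eqref{eq:main} let the codebook of a segment depend on the preceding segment. A single codebook cannot do as well: for $k\ge3$, the best binary code of the form $\Ac^k$ has redundancy $\log b+1+o(1)$, both for deletions and for insertions.

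\subsection{Comparison with previous work}

\emph{Upper bound on rate}: The main theorem of \cite{AVG} states that, in all three models,
\begin{equation}
\rho\ge\log((q-1)b)-1-\frac{\log(2q)}{k}-O(b^{-1/3}\log b).
\label{eq:old}
\end{equation}
Its authors suggest sharpening it by the linear programming method of Kulkarni and Kiyavash \cite{KK}. The left side of \eqref{eq:main} is a direct application of that method. The left side of \eqref{eq:main2} needs a different argument, since it is false when the boundaries are visible.

\emph{Code construction}: The codes of \cite{LM} use one codebook, found by search. Those of \cite{AVG} are subsets of VT codes with prescribed prefixes and suffixes. Jiao et al.\ \cite{Jiao} saved a further $\log1.5$ bits for deletions. Li, He and Tang \cite{LHT} obtained redundancy $\log(b-6)+7$ for the insertion-deletion channel, with linear-time encoding and decoding. Their paper also surveys the quaternary constructions, including that of Cai et al.\ \cite{Cai}.

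Choosing the codebook according to the end of the previous segment is an idea from \cite{AVG}, where the codebooks are told apart by fixed prefixes. Our codebooks are told apart by their syndromes, and each has nearly the size of a full VT code. They are monotone codes in the sense of \cite{TH}, with a particular choice of weights.

\emph{Rate}: Table~\ref{tab} compares the binary results with the best earlier ones known to us. For $q\ge3$, we obtain redundancy $\log(qb)+o(1)$ for deletions and for insertions, and one bit more for insertions and deletions together. The corresponding bounds in \cite{AVG} exceed $\log(qb)$ by $2\log\frac{q}{q-1}$, $3\log q$ and $7\log q$.

\begin{table}[t]
\centering
\caption{Bounds on $\rho^*-\log b$ for $q=2$, as $b$ and $k$ grow.}
\label{tab}
\begin{tabular}{lccc}
\toprule
Channel & Earlier lower bound & Earlier upper bound & This paper\\
\midrule
Deletion & $-1$ \cite{AVG} & $\log(8/3)\approx1.42$ \cite{Jiao} & $0$\\
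Insertion & $-1$ \cite{AVG} & $\log(16/3)\approx2.42$ \cite{AVG} & $0$\\
Insertion-deletion & $-1$ \cite{AVG} & $7$ \cite{AVG,LHT} & in $[\log(3/2),\,1]$\\
\bottomrule
\end{tabular}
\end{table}

\emph{Decoding}: Our decoder runs in linear time, but unlike those of \cite{AVG} it starts from the end of the received word. Our constants are large and have not been optimized, so the constructions are not intended for short segments.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and recalls what we need about VT codes. Section~\ref{sec:ub} proves the upper bounds on rate. Section~\ref{sec:del} constructs codes for deletions and for insertions, and Section~\ref{sec:indel} adapts them to the insertion-deletion channel. Section~\ref{sec:fixed} treats a fixed codebook.

\section{Channel Model and Preliminaries}\label{sec:prelim}

The alphabet is $\Xc=\{0,\dots,q-1\}$, with $q\ge2$ fixed. Asymptotic notation refers to $b\to\infty$. Implied constants may depend on $q$, but never on $k$. For a word $S=s_1s_2\cdots$, we write $S(i{:}j)=s_i\cdots s_j$, and $r(S)$ for the number of runs. The sets of words obtained from $S$ by one deletion and by one insertion are $\Dc(S)$ and $\Ic(S)$. An insertion may be made at either end of a word.

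We use the following standard facts for $S,S'\in\Xc^N$ (see \cite{Lev,KK}). First, $|\Dc(S)|=r(S)$ and $|\Ic(S)|=(q-1)(N+1)+1$. Second,
\begin{equation}
\Dc(S)\cap\Dc(S')\ne\emptyset\iff\Ic(S)\cap\Ic(S')\ne\emptyset.
\label{eq:equiv}
\end{equation}
For uniformly random $S$, the variable $r(S)-1$ is binomial. Hence, for $N\le b$, Hoeffding's inequality gives
\begin{equation}
\Pr\big(r(S)<(1-1/q)N-\sqrt{b\ln b}\,\big)\le b^{-2}.
\label{eq:hoeff}
\end{equation}

The channel input is $X=S_1\cdots S_k$, with $S_j\in\Xc^b$ and total length $n=kb$. A code is \emph{zero-error} if no two codewords can produce the same output $Y$.

A \emph{placement} of a word $S$ in $Y$ consists of at most one specified edit of $S$, together with integers $p,p'$ such that the edited word equals $Y(p+1{:}p')$. We call $p$ the \emph{start} and $p'$ the \emph{end}. Each undeleted symbol of $S$ then occupies a definite position of $Y$. Two placements that are being compared are always in the same word.

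\begin{lemma}\label{lem:one}
Suppose $U,U'\in\Xc^N$ are placed with the same end and suffer at most one edit in total. Then $U(2{:}N)\in\Dc(U')$ or $U'(2{:}N)\in\Dc(U)$.
\end{lemma}
\begin{IEEEproof}
Say $U$ is unedited. If $U'$ is unedited or has a deletion, the first alternative holds. If $U'$ has an insertion, then $U'\in\Dc(xU)$ for some symbol $x$, which gives the second.
\end{IEEEproof}

\subsection{Binary VT codes with general weights}

Given positive integer \emph{gaps} $g_1,g_2,\dots$, put $\omega_i=g_1+\dots+g_i$. For a binary word $U$, let $\sigma(U)=\sum_i\omega_iu_i$. Unit gaps give the VT checksum. The next lemma is Levenshtein's argument \cite{Lev} for such weights (cf.\ \cite{TH}), with an added lower bound.

\begin{lemma}\label{lem:weights}
Let $U\ne U'$ be binary words of length $N$ with $\Dc(U)\cap\Dc(U')\ne\emptyset$. Then $0<|\sigma(U)-\sigma(U')|\le\omega_N$. If moreover $U(2{:}N)\in\Dc(U')$ and $U(1{:}L)$ is not constant, then $|\sigma(U)-\sigma(U')|\ge\min_{i\le L}g_i$.
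\end{lemma}
\begin{IEEEproof}
Suppose that deleting position $s$ of $U$ and position $t$ of $U'$ gives the same word, where by symmetry $s\le t$. Then $u'_{i-1}=u_i$ for $s<i\le t$, and the words agree outside $[s,t]$. Thus
\begin{equation}
\sigma(U)-\sigma(U')=\omega_s(u_s-u'_t)+\sum_{i=s+1}^{t}g_i(u_i-u'_t).
\label{eq:identity}
\end{equation}
All nonzero terms have the same sign, and there is at least one because $U\ne U'$. This proves the first claim. For the second, take $s=1$. Since $U(1{:}L)$ is not constant, the first nonzero term has index at most $L$.
\end{IEEEproof}

\subsection{Non-binary VT codes}

For $q\ge3$, set $\theta=q$. The \emph{signature} $A_U$ of $U\in\Xc^N$ is the binary word of length $N-1$ whose $i$th bit is $1$ exactly when $u_{i+1}\ge u_i$. Tenengolts \cite{Ten} proved the following.
\begin{itemize}
\item[(T1)] If $Z\in\Dc(U)$, then $A_Z\in\Dc(A_U)$.
\item[(T2)] If $\Dc(U)\cap\Dc(U')\ne\emptyset$, $A_U=A_{U'}$, and $\sum u_i\equiv\sum u'_i\pmod\theta$, then $U=U'$.
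\end{itemize}
For $q=2$, set $\theta=1$ and $A_U=U$, so that both statements are trivial. In either case the classical construction gives a single-deletion correcting code of length $b$ with redundancy at most $\log(\theta b)+O(1/b)$.

\section{Upper Bound on Rate}\label{sec:ub}

\begin{theorem}\label{thm:ub}
(a) In each of the three models, for all $b\ge2$ and $k\ge1$, every zero-error code satisfies
\[
\rho\ge\log\big((q-1)(b-1)\big).
\]
(b) For the segmented insertion-deletion channel, every zero-error code satisfies
\[
\rho\ge\log\big((q-1)b\big)+\log\Big(1+\frac1q\Big)-\frac{\log(k+1)}{k}-O\Big(\sqrt{\frac{\log b}{b}}\Big).
\]
\end{theorem}

\emph{Remarks}:
\begin{enumerate}
\item Part (a) gains one bit per segment over \eqref{eq:old} and has no asymptotic error term.
\item In part (b), the factor $1+1/q$ reflects the receiver's uncertainty about the type of each edit. The insertion ball of a typical segment fills a fraction of $\Xc^{b+1}$ that is about $1/q$ times the fraction of $\Xc^{b-1}$ filled by its deletion ball.
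\end{enumerate}

\begin{IEEEproof}[Proof of Theorem \ref{thm:ub}]
(a) The sets $\Dc(S_1)\times\dots\times\Dc(S_k)$ of distinct codewords are disjoint. For the insertion channel this follows from \eqref{eq:equiv}. As in \cite{KK}, give $Z\in\Xc^{b-1}$ the weight $1/r(Z)$. A deletion cannot increase the number of runs, so each $\Dc(S)$ has weight at least $1$. The weight of $\Xc^{b-1}$ is
\[
\sum_{t=1}^{b-1}\frac{q(q-1)^{t-1}}{t}\binom{b-2}{t-1}=\frac{q^b-q}{(q-1)(b-1)}.
\]
Using product weights on $k$-tuples, we see that $M$ is at most the $k$th power of this number.

(b) Let $L=\lceil2\log_qb\rceil+2$, and write a segment as $S=TQ$ with $|Q|=L$. Call $S$ \emph{regular} if $Q$ does not have period $2$ and $r(T)\ge(1-1/q)(b-L)-\sqrt{b\ln b}$. By \eqref{eq:hoeff}, at most $2q^b/b^2$ words are irregular. Define
\[
\Oc(S)=\{ZQ: Z\in\Dc(T)\cup\Ic(T)\}
\]
for regular $S$, and $\Oc(S)=\{S\}$ otherwise. No word of $\Oc(S)$ is a proper prefix of another, since this would give $Q$ period $2$. Hence distinct elements of $\Oc(S_1)\times\dots\times\Oc(S_k)$ concatenate to distinct outputs. For regular $S$,
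\begin{equation}
\sum_{Z\in\Oc(S)}q^{-|Z|}\ge Wq^{-b},\qquad W=\Big(q-\frac1q\Big)(b-L)-q\sqrt{b\ln b}.
\label{eq:kraft}
\end{equation}
We take $b$ large enough that $W>0$.

Consider the codewords with exactly $t$ irregular segments, whose indices and contents are prescribed. These segments separate $t+1$ stretches of regular segments, containing $l_0,\dots,l_t\ge0$ segments. Sum $q^{-|Y|}$ over all the outputs $Y$ just described, for all these codewords. The output of stretch $i$ has one of $l_i+1$ possible lengths, so the sum is at most $q^{-bt}\prod_i(l_i+1)$. By \eqref{eq:kraft}, each codeword contributes at least $q^{-bt}(Wq^{-b})^{k-t}$, and no output is shared. There are therefore at most $(q^b/W)^{k-t}\prod_i(l_i+1)$ such codewords.

Now sum over the prescribed data. We have
\[
\sum_{l_0+\dots+l_t=k-t}\ \prod_i(l_i+1)=\binom{k+t+1}{2t+1}\le(k+1)\binom{2k}{2t}.
\]
With $\delta=2W/b^2=O(1/b)$, this gives
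\[
M\le(k+1)\Big(\frac{q^b}{W}\Big)^k\sum_{t=0}^k\binom{2k}{2t}\delta^t
\le(k+1)\Big(\frac{q^b}{W}\Big)^k(1+\sqrt\delta)^{2k}.
\]
Taking logarithms proves (b).
\end{IEEEproof}

\section{Segmented Deletion and Segmented Insertion Correcting Codes}\label{sec:del}

\begin{theorem}\label{thm:main}
For every $q\ge2$, all sufficiently large $b$, and all $k\ge1$, there is a code with
\[
\rho\le\log(\theta b)+O\Big(\frac{\log b}{b}\Big)
\]
that is zero-error for the segmented deletion channel and also for the segmented insertion channel. It can be decoded with $O(n)$ arithmetic operations, given a table of size polynomial in $b$.
\end{theorem}

For $q=2$, this theorem and Theorem~\ref{thm:ub}(a) give \eqref{eq:main}.

The idea is as follows. In \eqref{eq:example}, two parsings of the output drift apart and later meet again. We make no attempt to stop them from drifting apart, and instead stop them from meeting. Slightly stretching the VT weights ensures that two parsings can meet only in a segment on which the two codewords agree. The syndrome of that segment stores a short label of the previous segment, and the label detects a shift. Both measures enlarge the modulus by only $O(\log b)$.

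\subsection{Code Construction}

\emph{Stretched VT codes}: Let $N>L\ge2$ and $H\ge1$. Take $g_i=H$ for $i\le L$ and $g_i=1$ for $i>L$. Put
\[
m=N+(L+1)H,\qquad G=\mathbb Z_m\times\mathbb Z_\theta,\qquad
\syn(U)=\Big(\sigma(A_U),\ \sum_iu_i\Big)\in G.
\]
Call $U\in\Xc^N$ \emph{varied} if $A_U(1{:}L)$ is not constant. For $a\in G$ and $0\le h<H$, define
\[
\Vc_a(h)=\{U\in\Xc^N: U\text{ is varied},\ \syn(U)=a+(h,0)\},\qquad \Vc_a=\bigcup_h\Vc_a(h).
\]
For fixed $a$, the sets $\Vc_a(h)$ are disjoint.

\begin{lemma}\label{lem:stretch}
(i) If $\syn(U)=\syn(U')$ and $U,U'$ are placed with the same start and the same end, then $U=U'$.

(ii) If $U,U'\in\Vc_a$ are placed with the same end and suffer at most one edit in total, then $U=U'$.
\end{lemma}
\begin{IEEEproof}
In both cases $\Dc(U)\cap\Dc(U')\ne\emptyset$, by \eqref{eq:equiv} or Lemma~\ref{lem:one}. By (T2), it suffices to show that $A_U=A_{U'}$. Suppose not, and let $\Delta=\sigma(A_U)-\sigma(A_{U'})$. Then (T1) and Lemma~\ref{lem:weights} give $0<|\Delta|\le m-H$. In case (i) this contradicts $\Delta\equiv0\pmod m$.

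In case (ii) we may assume that $U(2{:}N)\in\Dc(U')$. Then $A_U$ with its first bit removed lies in $\Dc(A_{U'})$. As $U$ is varied, Lemma~\ref{lem:weights} gives $H\le|\Delta|\le m-H$. But $\Delta$ is congruent modulo $m$ to an integer of absolute value less than $H$, a contradiction.
\end{IEEEproof}

Note that (ii) holds across different values of $h$.

\emph{Labels}: Let $L\ge5$. Call $B,B'\in\Xc^L$ \emph{adjacent} if, for some $1\le d\le4$, either $B(d+1{:}L)=B'(1{:}L-d)$ or $B'(d+1{:}L)=B(1{:}L-d)$. A word is \emph{aperiodic} if it is not adjacent to itself. Every word has fewer than $4q^4$ neighbours. We can therefore colour the aperiodic words greedily with $4q^4$ colours so that adjacent words get different colours. Fix such a colouring and store it in a table.

Divide the last $3L$ symbols of a segment into three \emph{blocks} of length $L$. If all three are aperiodic, the \emph{label} $\chi(S)$ of the segment lists
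\begin{enumerate}
\item the colour of each block;
\item the sum modulo $q$ of each block;
\item the last symbol of $S$, and the parity of the length of its last run.
\end{enumerate}
We number the possible labels $0,\dots,K-1$, where $K$ depends only on $q$.

\emph{The code}: Take $N=b$, $L=\lceil\log b\rceil$ and $H=K$. Let $\Sc$ be the set of varied words in $\Xc^b$ whose three blocks are aperiodic, and put $\Ac_a(c)=\Sc\cap\Vc_a(c)$. Given $a_1,\dots,a_k\in G$, the code consists of all $S_1\cdots S_k$ with
\begin{equation}
S_1\in\Ac_{a_1}(0),\qquad S_j\in\Ac_{a_j}\big(\chi(S_{j-1})\big)\quad(2\le j\le k).
\label{eq:chain}
\end{equation}

\subsection{Rate}

Each element of $\Sc^k$ satisfies \eqref{eq:chain} for exactly one choice of $(a_1,\dots,a_k)$. Some choice therefore gives
\begin{equation}
M\ge\Big(\frac{|\Sc|}{\theta m}\Big)^k.
\label{eq:size}
\end{equation}
A random block fails to be aperiodic with probability at most $2q^{4-L}$. For $q=2$, a random word fails to be varied with probability $2^{1-L}$. For $q\ge3$, such a failure makes its first $L+1$ symbols monotone, which has probability at most $2\binom{L+q}{q-1}q^{-L-1}$. All these probabilities are $O(2^{-L})$. Hence $|\Sc|=q^b(1-O(1/b))$. Since $m=b+O(\log b)$, \eqref{eq:size} gives the redundancy stated in Theorem~\ref{thm:main}.

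\subsection{Decoding}

Let $E$ be the largest difference in length between two outputs of one segment. Thus $E=1$ here, and $E=2$ in Section~\ref{sec:indel}. We isolate three properties of the codebooks. They concern words $S\in\Ac_a(c)$ and $S'\in\Ac_a(c')$, placed using edits that the channel allows.
\begin{itemize}
\item[(P1)] If the ends agree, the starts agree and $c=c'$, then $S=S'$.
\item[(P2)] If the ends agree and the starts differ, then $S=S'$.
\item[(P3)] If the ends differ by at least $1$ and at most $E$, and $\chi(S)=\chi(S')$, then $S=S'$ and the starts differ by at most $1$.
\end{itemize}

\begin{lemma}\label{lem:chain}
Suppose that for each $a$ the codebooks $\Ac_a(c)$ are disjoint and satisfy (P1)--(P3). Then the code \eqref{eq:chain} is zero-error.
\end{lemma}
\begin{IEEEproof}
Suppose that codewords $S_1\cdots S_k$ and $S'_1\cdots S'_k$ produce the same output. Let $e_j$ be the difference between the ends of $S_j$ and $S'_j$, so that $e_k=0$, and put $e_0=0$. We prove by downward induction on $j=k,\dots,1$ that
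\begin{equation}
|e_{j-1}|\le E,\qquad\text{and}\qquad S_j=S'_j\ \text{ unless }\ e_{j-1}=e_j=0.
\label{eq:ind}
\end{equation}
If $e_j=0$, this follows from the definition of $E$ and (P2). If $e_j\ne0$, then $j<k$, and the induction hypothesis gives $|e_j|\le E$ and $S_{j+1}=S'_{j+1}$. Since the codebooks are disjoint, \eqref{eq:chain} forces $\chi(S_j)=\chi(S'_j)$. Now (P3) gives \eqref{eq:ind}.

If the codewords differ, let $j$ be the first index with $S_j\ne S'_j$. These two words lie in the same codebook, and $e_{j-1}=e_j=0$ by \eqref{eq:ind}. This contradicts (P1).
\end{IEEEproof}

The next lemma is the main step towards (P3). It allows edits of both kinds.

\begin{lemma}\label{lem:align}
Let $S,S'\in\Xc^b$ have aperiodic blocks, with corresponding blocks of equal colour. Suppose they are placed with ends differing by $1$ or $2$. Then we can write $S=TQ$ and $S'=T'Q'$, with $|Q|=|Q'|\in\{L,2L,3L\}$, so that $Q$ and $Q'$ have the same start. The starts of $S$ and $S'$ differ by at most $1$. If $Q=Q'$, then $S$ and $S'$ can be placed in some word with the same end and at most one edit in total.
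\end{lemma}
\begin{IEEEproof}
An edit \emph{touches} a block if it deletes one of its symbols or inserts a symbol between two of them. Each edit touches at most one block, so one of the three blocks is untouched in both $S$ and $S'$. Its two versions appear contiguously in $Y$, displaced by at most $2+2=4$ positions. A nonzero displacement would make them adjacent, which is impossible for aperiodic words of the same colour. So they occupy the same positions.

Let $Q$ and $Q'$ begin with this block. An insertion immediately before the block is counted as an edit of $T$ or $T'$. The words $Q,Q'$ have the same start and different ends, so at least one of them is edited. Consequently $T,T'$ have the same end and suffer at most one edit in total, which bounds the difference of the starts. If $Q=Q'$, replace the part of $Y$ after the common end of $T$ and $T'$ by $Q$. This gives the required placements.
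\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
Property (P1) is Lemma~\ref{lem:stretch}(i). In (P2), the two outputs have different lengths. As the channel makes only one kind of edit, exactly one of the two words is edited, and Lemma~\ref{lem:stretch}(ii) applies.

For (P3), apply Lemma~\ref{lem:align}. In view of Lemma~\ref{lem:stretch}(ii), it remains to show that $Q=Q'$. These words have the same start and their ends differ by $1$, so exactly one is edited. By the mirror image of Lemma~\ref{lem:one}, we may assume that $Q'=Zx$ for a symbol $x$ and a word $Z\in\Dc(Q)$. The labels show that $Q$ and $Q'$ have the same sum modulo $q$. Hence $Q$ is also obtained by inserting $x$ into $Z$.

Let $Z$ end in exactly $t\ge0$ copies of $x$. If $Q\ne Q'$, the insertion that produces $Q$ lies to the left of a symbol different from $x$. Then $S$ ends in exactly $t$ copies of $x$, and $S'$ ends in exactly $t+1$. For $t=0$ their last symbols differ, and for $t>0$ their last runs have lengths of different parity. Either case contradicts $\chi(S)=\chi(S')$. This proves (P3), so the code is zero-error by Lemma~\ref{lem:chain}.

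The decoder works through a trellis from right to left. For $0\le j<k$, call $(p,c)$ a \emph{state at stage $j$} if $Y(p+1{:}|Y|)$ is an output of some $S_{j+1}\cdots S_k$ in which $S_{j+1}\in\Ac_{a_{j+1}}(c)$ and the later segments obey \eqref{eq:chain}. The states at stage $k$ are all pairs $(|Y|,c)$. The induction proving \eqref{eq:ind} applies equally to two such partial sequences. Hence the values of $p$ at one stage differ by at most $E$, and each stage has at most $(E+1)K$ states.

To pass from stage $j$ to stage $j-1$, take each state $(p,c)$, each possible output length $l$ and each label $c'$. Look for a word of $\Ac_{a_j}(c')$ with label $c$ that can produce $Y(p-l+1{:}p)$. If there is one, record the state $(p-l,c')$ with this word and a pointer to $(p,c)$.

Each search takes $O(b)$ operations. Indeed, there are $O(b)$ ways to undo an edit, and moving the edit by one position changes $O(1)$ terms of the syndrome. All candidates with the required syndrome coincide, by Lemma~\ref{lem:stretch}(i), so the remaining conditions are tested only once. Finally, the pointers from the state $(0,0)$ at stage $0$ give a codeword that can produce $Y$. It is the transmitted one because the code is zero-error.
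\end{IEEEproof}

\section{Segmented Insertion-Deletion Correcting Codes}\label{sec:indel}

\begin{theorem}\label{thm:indel}
For every $q\ge2$ and $\epsilon>0$, all $b\ge b_0(q,\epsilon)$, and all $k\ge1$, there is a zero-error code for the segmented insertion-deletion channel with
\[
\rho\le\log(\theta b)+1+\epsilon.
\]
For fixed $q$ and $\epsilon$, it can be decoded with $O(n)$ arithmetic operations.
\end{theorem}

Two parsings can now meet in a new way: their starts differ by $2$, one has an insertion, and the other has a deletion. We exclude this with prefixes that cannot overlap at displacement $2$. Such prefixes cost only about one bit, by the following standard fact on de Bruijn graphs. A proof by the usual Rokhlin tower argument is given in Appendix~\ref{app:prefix}.

\begin{lemma}\label{lem:prefix}
For $d\in\{1,2\}$ and $\eta>0$, there are $\ell>d$ and $\Pc_d\subseteq\Xc^\ell$ with $|\Pc_d|\ge(\frac12-\eta)q^\ell$ such that $P(d+1{:}\ell)\ne P'(1{:}\ell-d)$ for all $P,P'\in\Pc_d$, equal or not.
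\end{lemma}

\subsection{Code Construction}

Fix a small $\eta$, the corresponding $\ell$ and $\Pc_2$, and a large constant $L$. The label $\chi(S)$ is now the entire word formed by the last $3L$ symbols, so $K=q^{3L}$. Use the stretched VT codes with $N=b-\ell$ and $H=Kq^\ell$, and identify the indices $0\le h<H$ with pairs $(c,P)$ of a label and a word in $\Xc^\ell$.

Let $\Sc$ consist of the words $S=PU$ whose three blocks are aperiodic, whose \emph{prefix} $P$ lies in $\Pc_2$, and whose \emph{body} $U\in\Xc^N$ is varied. Put
\[
\Ac_a(c)=\{PU\in\Sc: U\in\Vc_a(c,P)\},
\]
and define the code by \eqref{eq:chain}. For fixed $a$, the body determines both $c$ and $P$. In particular the codebooks are disjoint.

\subsection{Rate}

The bound \eqref{eq:size} holds for the same reason as before. Now $|\Sc|\ge(\frac12-\eta-O(2^{-L}))q^b$, and $m-b$ does not depend on $b$. Taking $\eta$ small, $L$ large, and then $b$ large gives the stated redundancy.

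\subsection{Decoding}

\begin{IEEEproof}[Proof of Theorem \ref{thm:indel}]
We check (P1)--(P3) with $E=2$, for $S=PU$ and $S'=P'U'$. An insertion between prefix and body counts as an edit of the body. Lemma~\ref{lem:stretch}(ii) and the fact that the body determines the prefix give the following.
\begin{itemize}
\item[($*$)] If $S,S'$ have the same end and at most one of the bodies is edited, then $S=S'$.
\end{itemize}
In (P1) and (P2) we may therefore assume that both bodies are edited, so both prefixes are intact. In (P1) this gives $P=P'$. The bodies then have the same syndrome, start and end, and Lemma~\ref{lem:stretch}(i) applies. In (P2) one edit must be an insertion and the other a deletion. The starts then differ by $2$, contrary to the choice of $\Pc_2$.

For (P3), apply Lemma~\ref{lem:align}. Equality of the labels gives $Q=Q'$ directly, and ($*$) gives $S=S'$. The code is zero-error by Lemma~\ref{lem:chain}. The trellis decoder is unchanged, except that each search also runs over the constantly many prefixes and their possible edits.
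\end{IEEEproof}

\section{Codes with a Fixed Codebook}\label{sec:fixed}

We now return to the setting of \cite{LM}, in which all segments are chosen freely from one binary codebook.

\begin{theorem}\label{thm:fixed}
Let $q=2$ and $k\ge3$. For the segmented deletion channel, and for the segmented insertion channel, the largest $\Ac\subseteq\{0,1\}^b$ such that $\Ac^k$ is zero-error has size
\[
\Big(\frac12+o(1)\Big)\frac{2^b}{b}.
\]
\end{theorem}

\subsection{Upper Bound}

If $\Ac^k$ is zero-error, then so are $\Ac^3$ and $\Ac$. In particular, the sets $\Dc(S)$, $S\in\Ac$, are disjoint. Suppose first that all words of $\Ac$ have the same first bit, or all have the same last bit. Removing that bit and applying Theorem~\ref{thm:ub}(a) gives $|\Ac|\le2^{b-1}/(b-2)$. We may therefore assume that both bits occur at both ends. We claim that for a bit $x$, a word $Z$ and $S,S'\in\Ac$,
\begin{equation}
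xZ\in\Dc(S)\ \text{ and }\ Zx\in\Dc(S')\quad\Longrightarrow\quad S=S'.
\label{eq:rot}
\end{equation}
Choose $T=T_0x$ and $T'=xT'_0$ in $\Ac$. On the deletion channel, both $TST'$ and $TS'T'$ can produce $T_0xZxT'_0$. For the insertion channel, note that $xZx\in\Dc(Sx)\cap\Dc(xS')$. By \eqref{eq:equiv}, there is a word $V\in\Ic(Sx)\cap\Ic(xS')$. Then $V(1{:}b+1)\in\Ic(S)$ and $V(2{:}b+2)\in\Ic(S')$, so both codewords can produce $TVT'$. This proves \eqref{eq:rot}.

Let $F=\bigcup_{S\in\Ac}\Dc(S)$. The rotation $xZ\mapsto Zx$ permutes $\{0,1\}^{b-1}$, so at least $2|F|-2^{b-1}$ words $xZ\in F$ have $Zx\in F$. By \eqref{eq:rot}, such words $xZ$ and $Zx$ come from a single $S\in\Ac$, by deleting positions $u$ and $v$ respectively. Compare their common part $Z$.
\begin{enumerate}
\item If $v<u$, then $s_{i+1}=s_{i+2}$ for $u-1\le i\le b-2$. Thus $xZ=S(1{:}b-1)$. This case accounts for at most $|\Ac|$ words.
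\item If $v\ge u$, then for $1\le i\le b-2$ we have $s_i=s_{i+1}$ when $i\le u-2$, $s_i=s_{i+2}$ when $u-1\le i<v$, and $s_{i+1}=s_{i+2}$ when $i\ge v$. Thus $S$ is determined by $u,v,s_1,s_2,s_u$. This case accounts for at most $8b^2$ words.
\end{enumerate}
Hence $2|F|\le2^{b-1}+|\Ac|+8b^2$. On the other hand, \eqref{eq:hoeff} gives
\[
|F|=\sum_{S\in\Ac}r(S)\ge\Big(|\Ac|-\frac{2^b}{b^2}\Big)\Big(\frac b2-\sqrt{b\ln b}\Big).
\]
Together these imply $|\Ac|\le(1+o(1))2^{b-1}/b$.

\subsection{Code Construction}

Take $\ell$ and $\Pc_1$ from Lemma~\ref{lem:prefix}, put $K=2^\ell$, and fix a large constant $L$. Let $N=b-\ell$ and $H=\lceil\sqrt N\rceil$. This time we stretch the weights at both ends. Among $g_1,\dots,g_{N+1}$, the first $L$ and the last $L$ equal $H$, and the others equal $1$. Put $m=\omega_{N+1}=(1+o(1))b$.

Call $U,U'\in\{0,1\}^N$ \emph{close} if $\sigma(U)-\sigma(U')$ is at distance less than $K$ from $m\mathbb Z$. A \emph{window} of $U$ is a word $Z$ of length $N-1$ such that, for some integer $d$ with $|d|\le3$, we have $z_i=u_{i+d}$ whenever both sides are defined. Call $U$ \emph{good} if
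\begin{enumerate}
\item neither its first $L$ bits nor its last $L$ bits have period $2$; and
\item for each window $Z$ of $U$, no word of $\Ic(Z)\setminus\{U\}$ is close to $U$.
\end{enumerate}

\begin{lemma}\label{lem:good}
For fixed $K$ and $L$, the fraction of words that are not good is at most $C/L+o(1)$ as $N\to\infty$, where $C$ is an absolute constant.
\end{lemma}

The proof is in Appendix~\ref{app:good}. Write $\langle P\rangle$ for the integer with binary expansion $P$, and set
\[
\Ac=\{PU: P\in\Pc_1,\ U\text{ is good},\ \sigma(U)\equiv a+\langle P\rangle\!\!\pmod m\}.
\]
For the best $a$, we have $|\Ac|\ge(\frac12-\eta)(1-C/L-o(1))2^b/m$. Since $\eta$ and $L$ are arbitrary, this matches the upper bound.

\subsection{Decoding}

It remains to show that $\Ac^k$ is zero-error on either channel. Suppose $S=PU$ and $S'=P'U'$ in $\Ac$ are placed with starts differing by at most $1$. We show that $S=S'$ and that the ends differ by at most $1$. Induction from left to right then completes the proof of Theorem~\ref{thm:fixed}.

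If both bodies are edited, the prefixes are intact. The choice of $\Pc_1$ forces the starts to agree. Hence $P=P'$ and the edited bodies coincide. Since $\sigma(U)\equiv\sigma(U')\pmod m$, Lemma~\ref{lem:weights} and \eqref{eq:equiv} give $U=U'$.

Otherwise, say $U$ is unedited. The starts of the bodies differ by at most $2$. If $U'$ is unedited or has a deletion, the first $N-1$ bits of its output form a window $Z$ of $U$, and $U'\in\Ic(Z)$. If $U'$ has an insertion, remove the inserted bit from $Y$. Now $U'$ is unedited, $U$ has lost at most one bit, and their starts differ by at most $3$. So $U\in\Ic(Z)$ for a window $Z$ of $U'$. The two bodies are close and good, so in either case $U=U'$. The congruence defining $\Ac$ then gives $P=P'$.

Finally, the ends can differ by $2$ only if the starts differ by $1$ and there is exactly one edit, which increases the displacement. This edit leaves the first $L$ or the last $L$ bits of $U=U'$ untouched. Those bits occur twice in $Y$, displaced by $1$ or $2$, so they have period $2$. This is impossible because $U$ is good.\hfill$\blacksquare$

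\section{Conclusion}

For binary segmented deletions, and for binary segmented insertions, the optimal redundancy per segment is $\log b+O((\log b)/b)$. Insisting on a fixed codebook raises it by $1+o(1)$ bits.

Two constants remain undetermined. For the binary insertion-deletion channel, our bounds differ asymptotically by $\log(4/3)\approx0.42$ bits per segment. For deletions or insertions with $q\ge3$, they differ by $\log\frac q{q-1}$. The latter is the gap between the bounds of Tenengolts \cite{Ten} for a single segment, so closing it uniformly in $k$ would determine the asymptotic size of optimal $q$-ary single-deletion codes. It would also be useful to find a much smaller set of labels, so that the construction helps at practical segment lengths.

\appendices

\section{Proof of Lemma \ref{lem:prefix}}\label{app:prefix}

Choose $h$ with $q^{-h}<\eta$. In an infinite uniformly random sequence, let $\tau$ be the position at which $0^h$ first begins. Then $\tau$ is almost surely finite, and $\Pr(\tau=1)=q^{-h}$. Also $\Pr(\tau=t)$ is non-increasing in $t$, because removing the first symbol of a sequence with $\tau=t+1$ leaves one with $\tau=t$.

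Let $J=\{t\ge1:\lceil t/d\rceil\text{ is even}\}$. Every $t\notin J$ satisfies $t\le d$ or $t-d\in J$. Hence $\Pr(\tau\notin J)\le dq^{-h}+\Pr(\tau\in J)$, and so $\Pr(\tau\in J)>\frac12-\eta$.

Let $\Pc_d$ consist of the words of length $\ell$ that contain $0^h$, with the first occurrence beginning at a position in $J$. For large $\ell$, this set has the required size. Suppose that $P\in\Pc_d$ has its first occurrence at $t$, and that $P(d+1{:}\ell)=P'(1{:}\ell-d)$. Since $t>d$, the first occurrence in $P'$ is at $t-d\notin J$. Thus $P'\notin\Pc_d$.

\section{Proof of Lemma \ref{lem:good}}\label{app:good}

We may assume that $L$ exceeds a suitable absolute constant, and that $N$ is so large that $H\ge K$. All implied constants below are absolute. Let $U$ be uniformly random. The first condition for being good fails with probability at most $2^{3-L}$.

For the second condition, fix the displacement $d$, the bits of $Z$ not determined by $U$, and the inserted bit $x$. There are $O(1)$ such choices. Let $U_t$ be the word obtained by inserting $x$ into $Z$ at position $t$, and put $\Delta_t=\sigma(U_t)-\sigma(U)$.

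\emph{Case 1: $d\in\{0,1\}$.} Assume that the first condition holds and that $U_t\ne U$. Here $Z\in\Dc(U)$, so $|\Delta_t|\le\omega_N=m-H$. For $d=1$, Lemma~\ref{lem:weights} gives $|\Delta_t|\ge H$. For $d=0$, identity \eqref{eq:identity} reads
\[
\Delta_t=\omega_t(x-u_N)+\sum_{i=t+1}^Ng_i(u_{i-1}-u_N).
\]
If the first term is nonzero, then $|\Delta_t|\ge\omega_t\ge H$. Otherwise the last nonzero term has $i\ge N-L+2$, because the last $L$ bits of $U$ are not constant. That term has $g_i=H$. In all cases $H\le|\Delta_t|\le m-H$, so $U_t$ is not close to $U$.

\emph{Case 2: $d\notin\{0,1\}$, and $t\le L$ or $t>N-L$.} The bits $u_j$ with $L+5\le j\le N-L-5$ all have the same coefficient in $\Delta_t$. It is $1-d$ if $t\le L$ and $-d$ if $t>N-L$, so it is nonzero. Condition on the other bits. Then $\Delta_t$ ranges over an interval of length at most $4N\le4m$, and it takes each value with probability $O(N^{-1/2})$. Only $O(K)$ integers in this interval are within $K$ of $m\mathbb Z$. The probability that $U_t$ is close to $U$ for some such $t$ is therefore $O(LK/\sqrt N)=o(1)$.

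\emph{Case 3: $d\notin\{0,1\}$ and $L<t\le N-L$.} Write $\bar y=y-\frac12$ for a bit $y$. Then
\[
\Delta_t=\bar x\,\omega_t+\sum_{i=t}^{N-1}g_{i+1}\bar z_i+\sum_{i=1}^{N-1}\omega_i\bar z_i-\sum_{j=1}^N\omega_j\bar u_j.
\]
Only $O(1)$ bits of $Z$ and $U$ are left unmatched by the relation $z_i=u_{i+d}$. They lie within $O(1)$ positions of an end, where the weights are within $O(H)$ of $0$ or $m$. Their total contribution is thus within $O(H)$ of $\frac m2\mathbb Z$. Apart from $\bar x\,\omega_t$, what remains is
\[
\sum_{i\ge t}g_{i+1}\bar u_{i+d}\ +\ \sum_i(\omega_i-\omega_{i+d})\bar u_{i+d},
\]
where both sums run over matched indices.

Each of these sums has independent centred terms and variance $O(LH^2+N)=O(LH^2)$. Apply Kolmogorov's maximal inequality to the first and Chebyshev's inequality to the second. With probability $1-O(1/L)$, both have absolute value at most $LH/8$, simultaneously for all $t$.

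Since $LH\le\omega_t\le m-LH$, the number $\bar x\,\omega_t$ is at distance at least $LH/2$ from $\frac m2\mathbb Z$. On the above event, $\Delta_t$ is therefore at distance at least $LH/4-O(H)\ge K$ from $\frac m2\mathbb Z$. So no $U_t$ in this range is close to $U$. Adding the failure probabilities proves the lemma.

\end{document}
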